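\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\Din}{D_{\mathrm{in}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Daw}{Daw}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Noise Restores the Phase of a Heteroclinic Cycle:\\ On the Spectrum and Phase Response of Heteroclinic Oscillators in the Weak Noise Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stable heteroclinic cycle has no period and no asymptotic phase, yet arbitrarily weak noise turns it into an oscillator. Shaw, Chiel and Thomas (2011) asked for a theory of phase response covering such systems. Thomas and Lindner (2014) proposed to define the phase through the slowest decaying eigenfunction of the backward Kolmogorov operator, under spectral conditions that they checked numerically for one heteroclinic system. We prove these conditions and compute the phase. We treat globally attracting heteroclinic networks of dissipative saddles with one-dimensional unstable manifolds, in any dimension, with nondegenerate noise of amplitude $\e$. In a half plane independent of $\e$, the eigenvalues are exactly the zeros of a finite determinant, which is explicit up to an error $O(\e^c)$. For a cycle the slowest eigenvalues are simple and equal to $2\pi ik/T-2\pi^2k^2V/T^3+O(T^{-4})$, where $T$ grows like $\log(1/\e)$ and $V>0$ is a constant. Thus the quality factor diverges like $\log^2(1/\e)$ and the spectral gap closes like $\log^{-3}(1/\e)$. A strongly connected network has so small a gap if and only if the lengths of its loops are commensurate. In the infinitesimal phase response, the pole of the deterministic theory is replaced by Dawson's function. For identical saddles in the plane we also obtain the limiting response to finite perturbations. It vanishes up to the same critical phase that Shaw, Chiel and Thomas found in a noiseless piecewise linear model.
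\end{abstract}

\noindent Keywords (MSC):
\begin{itemize}
\item 34C37 Homoclinic and heteroclinic solutions
\item 35P20 Asymptotic distribution of eigenvalues
\item 60H10 Stochastic ordinary differential equations
\item 92B25 Biological rhythms and synchronization
\end{itemize}

\section{Introduction}

Many biological rhythms consist of long pauses joined by quick transitions. A standard model for them is a stable heteroclinic cycle, in which the pauses take place near saddle equilibria \cite{AZR,SCT}. Without noise such a model does not sustain a rhythm, since every lap is slower than the one before. With noise of amplitude $\e$ the laps settle to a duration of order $\log(1/\e)$ \cite{SH}. One would like to study this rhythm as one studies a limit cycle, through its phase and phase response. But there is no periodic orbit from which to measure a phase.

The basic example is the system on the 2-torus
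\begin{equation}\label{eq:sine}
\begin{aligned}
dY_1&=(\cos Y_1\sin Y_2+\alpha\sin 2Y_1)\,dt+\e\,dW_1,\\
dY_2&=(-\sin Y_1\cos Y_2+\alpha\sin 2Y_2)\,dt+\e\,dW_2,
\end{aligned}
\qquad 0<\alpha<\tfrac12,
\end{equation}
whose drift has an attracting cycle of four saddles. Shaw, Chiel and Thomas \cite{SCT} set $\e=0$ and broke the connections with a small parameter $\mu$, which creates a limit cycle. For a piecewise linear version, the \emph{iris system}, they computed the infinitesimal phase response curve (iPRC) exactly. As $\mu\to0$, the response along the unstable direction diverges. The response along the stable direction diverges only after the fraction $\varphi_*=1-1/\rho$ of each saddle passage, where $\rho>1$ is the ratio of contraction to expansion. They closed by calling for a theory of phase response beyond deterministic limit cycles, with noisy heteroclinic attractors as the first example.

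Thomas and Lindner \cite{TL} later supplied a definition. Let $\LL$ be the generator of the noisy system. The system is \emph{robustly oscillatory} if
\begin{enumerate}
\item[(i)] the nonzero eigenvalues of $\LL$ with largest real part form a single complex pair $\lambda_1,\bar\lambda_1$;
\item[(ii)] the quality factor $|\Im\lambda_1/\Re\lambda_1|$ is large;
\item[(iii)] all remaining nonzero eigenvalues have real part at most $2\Re\lambda_1$.
\end{enumerate}
In that case the \emph{stochastic asymptotic phase} is $\psi=\arg Q$, where $\LL Q=\lambda_1Q$ and $\Im\lambda_1>0$. Its gradient plays the part of the iPRC. This definition now underlies theories of amplitude, linear response and coupling for stochastic oscillators \cite{PLT,PGTL}, and Equation \eqref{eq:sine} is one of its principal examples. Conditions (i)--(iii) are assumptions in that work, and in general the slowest mode need not describe the rotation of interest \cite{Pik}.

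In this paper we prove that (i)--(iii) hold for heteroclinic cycles under weak noise, and we compute $\psi$. Theorem \ref{thm:spectrum} reduces the whole slow spectrum of a heteroclinic network to a finite determinant. For Equation \eqref{eq:sine} it gives
\begin{equation}\label{eq:sine-answer}
\Im\lambda_1\sim\frac{\pi(1-2\alpha)}{2\log(1/\e)},\qquad
\Re\lambda_1\sim-\frac{\pi^4(1-2\alpha)}{64\log^3(1/\e)},\qquad
\left|\frac{\Im\lambda_1}{\Re\lambda_1}\right|\sim\frac{32}{\pi^3}\log^2\frac1\e .
\end{equation}
Theorem \ref{thm:phase} gives the phase and the iPRC along the connections, and the response to finite perturbations in the plane. The critical phase $\varphi_*$ reappears there, even at $\mu=0$.

Passage past a saddle under weak noise has a long history. Stone and Holmes \cite{SH} derived an approximate law for the passage time. Kifer \cite{Kif}, Day \cite{Day}, Bakhtin \cite{Bak} and Almada Monter and Bakhtin \cite{AB} proved limit theorems for one passage or finitely many, and rare transitions in planar networks are analyzed in \cite{BCP}. Eaves and Balmforth \cite{EB} stressed the role of the noise collected along the connection. Our Lemma \ref{lem:transition} is a version of these passage laws with a polynomial error, and we claim no novelty for its leading term. The eigenvalues and power spectrum of Equation \eqref{eq:sine} have been studied by numerical and approximate methods \cite{TL,GTL,PLT}. Weak noise expansions of the spectrum are available for hyperbolic equilibria and limit cycles \cite{Gas,TCDN}. They perturb eigenvalues of the noiseless flow, whereas here the frequency itself is created by the noise. We know of no earlier rigorous asymptotics for the oscillatory eigenvalues or the phase of a noisy heteroclinic cycle.

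A passage law by itself says little about the spectrum, because $\LL$ is far from self-adjoint. We must exclude other slow modes at all frequencies, and we must approximate the return kernel in operator norm. Both steps follow from one gradient estimate, Lemma \ref{lem:gradient}. The use of Laplace transforms of hitting times, and of a finite rank approximation to a random Poincar\'e map, follows the work of Baudel and Berglund on stable periodic orbits \cite{BB}. The resulting determinant is analogous to the semiclassical quantization rules near a hyperbolic equilibrium \cite{CP,BFRZ}.

\section{The noisy heteroclinic system}\label{sec:system}

We consider the It\^o equation
\begin{equation}\label{eq:sde}
dX_t=\bigl(f(X_t)+\mu g(X_t)\bigr)dt+\e\,\sigma(X_t)\,dW_t,\qquad \mu=m\e,
\end{equation}
on $\R^n$ or the $n$-torus, $n\ge2$. The coefficients are smooth and $\sigma\sigma^T$ is positive definite. The number $m\in\R$ is fixed. The case $m=0$ is the pure heteroclinic oscillator, and $m\neq0$ splits the connections by an amount comparable to the noise. On $\R^n$ we assume that $g$ and $\sigma$ are bounded and that $x\cdot f(x)\le-c|x|^3$ for large $|x|$. We write
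\[
\LL=(f+\mu g)\cdot\nabla+\tfrac12\e^2\tr(\sigma\sigma^T\nabla^2),\qquad L=\log(1/\e).
\]
An \emph{eigenvalue} is a number $\lambda$ for which $\LL Q=\lambda Q$ has a nonzero bounded $C^2$ solution. It is \emph{simple} if $Q$ is unique up to a factor and $(\LL-\lambda)Q'=Q$ has no bounded $C^2$ solution. On the torus these are the usual notions. Since $Q(x)=e^{-\lambda t}\E_xQ(X_t)$, every eigenvalue has $\Re\lambda\le0$.

The remaining hypotheses concern only the vector field $f$.
\begin{enumerate}
\item[(H1)] There is a finite nonempty set of saddles. At each saddle $p$, the matrix $Df(p)$ has a simple eigenvalue $\kappa_p>0$, and all its other eigenvalues have real part less than $-\kappa_p$.
\item[(H2)] Both branches of the unstable manifold of each saddle converge to saddles of the set. We call the branches \emph{connections}. Together with the saddles they form the network $\mathcal N$.
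\item[(H3)] Every forward orbit converges to $\mathcal N$ or to one of finitely many further hyperbolic equilibria $q_1,q_2,\dots$, none of which is a sink. A nonconstant orbit emanating from $q_i$ converges to $\mathcal N$ or to some $q_j$ with $j<i$.
\end{enumerate}
Hypothesis (H1) is the usual dissipativity condition for a stable heteroclinic sequence \cite{AZR}. It allows complex stable eigenvalues, Jordan blocks and resonances. Both branches appear in (H2) because the noise can select either one.

Let $v_p,w_p$ be right and left eigenvectors for $\kappa_p$, with $w_p\cdot v_p=1$. Let $a$ be a connection from $p$ to $q$, and put $\kappa_a=\kappa_q$. We parametrize it as an orbit $\gamma_a$ with
\[
\gamma_a(t)=p+\iota_ae^{\kappa_pt}v_p+o(e^{\kappa_pt})\quad(t\to-\infty),\qquad\iota_a=\pm1.
\]
Let $\zeta_a$ be the solution of the adjoint equation $\dot\zeta=-Df(\gamma_a)^T\zeta$ that is normal to the stable manifold of $q$ and satisfies $e^{\kappa_at}\zeta_a(t)\to w_q$ as $t\to\infty$. It decays exponentially in both time directions (\S\ref{ssec:within}). With a two-sided Wiener process, define the Melnikov integrals
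\begin{equation}\label{eq:melnikov}
Z_a(t)=\int_t^\infty\zeta_a\cdot\bigl(m\,g(\gamma_a)\,dt'+\sigma(\gamma_a)\,dW_{t'}\bigr),\qquad Z_a=Z_a(-\infty).
\end{equation}
These are nondegenerate Gaussian variables. We say that $b$ \emph{follows} $a$ if $b$ starts where $a$ ends. Define a matrix indexed by connections by
\begin{equation}\label{eq:M}
M_{ab}(\lambda)=\E\bigl[\,|\e Z_a|^{\lambda/\kappa_a};\ \iota_bZ_a>0\bigr]\quad\text{if $b$ follows $a$},
\qquad M_{ab}(\lambda)=0\quad\text{otherwise}.
\end{equation}

Regard $\mathcal N$ as a directed graph. The \emph{length} of a closed walk is the sum of $1/\kappa_a$ over its connections. The network is \emph{commensurate} if these lengths generate a discrete group $\ell\mathbb Z$, $\ell>0$. A \emph{cycle}, in which both branches of $p_j$ end at $p_{j+1}$ for $j$ modulo $N$, is always commensurate, with $\ell=\sum_j1/\kappa_{p_j}$. So is any network in which all $\kappa_p$ are equal.

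\begin{thm}\label{thm:spectrum}
Assume \textup{(H1)--(H3)}. There are $\delta,c>0$ such that the following hold as $\e\to0$.
\begin{enumerate}
\item Every eigenvalue with $\Re\lambda>-\delta$ lies in $\Omega=\{|\Re\lambda|<\delta,\ |\Im\lambda|<L^2\}$. There is a holomorphic matrix function $\widehat M$ satisfying
\[
\widehat M=M+O(\e^c),\qquad\det(I-\widehat M)=\det(I-M)+O(\e^c)
\]
uniformly on $\Omega$, such that the eigenvalues in $\Omega$ are exactly the zeros of $\det(I-\widehat M)$. Simple zeros are simple eigenvalues.
\item Suppose $\mathcal N$ is strongly connected and commensurate. There are constants $T_0\in\R$ and $V>0$, given by Equation \eqref{eq:Xi}, such that with $T=\ell L+T_0$ there is, for each fixed $k\in\mathbb Z$, a simple eigenvalue
\begin{equation}\label{eq:lambda}
\lambda_k=\frac{2\pi ik}{T}-\frac{2\pi^2k^2V}{T^3}+O(L^{-4}).
\end{equation}
For fixed $k\ge0$, every eigenvalue other than $\lambda_{-k},\dots,\lambda_k$ has real part at most $\Re\lambda_{k+1}$. In particular the system is robustly oscillatory, its quality factor is asymptotic to $T^2/(\pi V)$, and $\Re\lambda_2/\Re\lambda_1\to4$.
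\item Suppose $\mathcal N$ is strongly connected and not commensurate. Then for each fixed $R>0$ and all small $\e$, the only eigenvalue with $\Re\lambda\ge-RL^{-3}$ is $0$.
\end{enumerate}
\end{thm}

Near a saddle $p$ we use smooth coordinates $(u,s)\in\R\times\R^{n-1}$ in which the local stable manifold is $\{u=0\}$ and the local unstable manifold is $\{s=0\}$. They are used on a small box $B_p=\{|u|\le r_0,\ |s|\le r_0\}$, chosen in \S\ref{ssec:within}. Dawson's function is $\Daw(x)=e^{-x^2}\int_0^xe^{t^2}dt$.

\begin{thm}\label{thm:phase}
In the setting of Theorem \ref{thm:spectrum}, Part 2, let $\psi$ be the stochastic asymptotic phase and let $\omega=2\pi/T$.
\begin{enumerate}
\item Let $a$ end at $q$, and let $x=\gamma_a(t)+\e y$ with $(t,y)$ in a bounded set. Put $Z=\zeta_a(t)\cdot y+Z_a(t)$, and let $\bar Z$ and $\varsigma^2$ be its mean and variance. Then, uniformly,
\begin{align}
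\psi(x)&=\psi_q+\omega\Bigl(t+\frac1{\kappa_q}\E\log|Z|+d_q\,\E\sgn Z\Bigr)+O(L^{-2}),\label{eq:psi}\\
\e\nabla\psi(x)&=\frac{\sqrt2\,\omega}{\varsigma}\Bigl[\frac1{\kappa_q}\Daw\Bigl(\frac{\bar Z}{\sqrt2\,\varsigma}\Bigr)+\frac{d_q}{\sqrt\pi}\,e^{-\bar Z^2/2\varsigma^2}\Bigr]\zeta_a(t)+O(L^{-2}).\label{eq:prc}
\end{align}
Here $\psi_q$ depends only on $q$ and $\e$. The real constant $d_q$, given by Equation \eqref{eq:k}, is independent of $\e$ and measures the asymmetry between the two branches leaving $q$.
\item Let $n=2$, let every saddle have eigenvalues $\kappa$ and $-\rho\kappa$, and write $\ell=N/\kappa$. Let $x_\e=(u,s)\in B_p$ satisfy $|s|\le r_0/2$, $|u|=\e^{\chi+o(1)}$ and $|s|=\e^{\chi'+o(1)}$, where $0<\chi<1$ and $\chi'\ge0$. Then, modulo $2\pi$,
\begin{equation}\label{eq:finite}
\psi(x_\e)-\psi(p)\longrightarrow\frac{2\pi}N\Bigl[1-\chi+\sum_{j\ge0}\bigl(1-\rho^j(\chi'+\rho\chi)\bigr)_+\Bigr].
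\end{equation}
\end{enumerate}
\end{thm}

Lemmas \ref{lem:box}--\ref{lem:transition} in \S\ref{sec:paths} describe the sample paths. Lemmas \ref{lem:regularity} and \ref{lem:gradient} in \S\ref{sec:displacement} control the dependence on the starting point. We prove Theorem \ref{thm:spectrum} in \S\ref{sec:spectrum} and Theorem \ref{thm:phase} in \S\ref{sec:phase}. In \S\ref{sec:smooth} we evaluate the constants for Equation \eqref{eq:sine}.

\section{Trajectories near the network}\label{sec:paths}

The letters $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $\e$, $\lambda$, $\delta$ or the starting point. We always take $\e$ small, and $\|\cdot\|$ denotes the supremum norm or an operator norm.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(\e^K)$ for every $K$. If $\xi$ is an It\^o process with bounded drift and diffusion coefficients, the exponential martingale inequality shows that w.o.p.
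\begin{equation}\label{eq:noise}
|\xi_t-\xi_{t'}|\le L\qquad\text{whenever }0\le t'\le t\le L^2\text{ and }t-t'\le1.
\end{equation}

\subsection{Dynamics within a saddle neighborhood}\label{ssec:within}

Choose the coordinates at $p$ so that $\nabla u(p)=w_p$. By invariance of $\{u=0\}$ and $\{s=0\}$, the field $f$ takes the form
\begin{equation}\label{eq:local}
\dot u=(\kappa_p+h(u,s))\,u,\qquad\dot s=A(u,s)\,s,\qquad h(0,0)=0,
\end{equation}
with $h$ and $A$ smooth. By (H1) we can choose linear coordinates for $s$, numbers $\kappa_p<\kappa_p^+<\nu_p$, and a small $r_0$ with the following properties. The dilated boxes $3B_p$ are disjoint. On $3B_p$ we have $\kappa_p/2\le\kappa_p+h\le\kappa_p^+$, and the symmetric parts of $A$ and of $\partial_s(As)$ are at most $-\nu_pI$. Put
\[
\rho_*=\min_p\nu_p/\kappa_p^+>1.
\]

If $a$ ends at $q$, Equation \eqref{eq:local} shows that for large $t$
\begin{equation}\label{eq:zeta}
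\zeta_a(t)=\exp\Bigl(-\kappa_qt+\int_t^\infty h(\gamma_a)\,dt'\Bigr)\nabla u(\gamma_a(t)).
\end{equation}
Since $\zeta_a\cdot f(\gamma_a)=0$, near the saddle $p$ where $a$ starts the covector $\zeta_a$ has only $s$ components. They solve $\dot\zeta=-\partial_s(As)^T\zeta$, and so are $O(e^{\nu_pt})$ as $t\to-\infty$. This gives the decay used in Equation \eqref{eq:melnikov}.

\begin{lem}\label{lem:box}
Let $X$ start at $(u_0,s_0)\in B_p$. Then w.o.p., for all $t\le L^2$ up to the exit from $B_p$,
\[
u_t=e^{I_t}\bigl(u_0+O(\e L)\bigr),\qquad s_t=G_ts_0+O(\e L),
\]
where $I_t=\int_0^t(\kappa_p+h(X))\,dt'$, $\dot G_t=A(X_t)G_t$, $G_0=I$, and $\|G_t\|\le e^{-\nu_pt}$. If $|u_0|\ge\e L^2$, then also $\int_0^t(|u|+|s|)\,dt'=O(1)$ and $|u_t|\asymp|u_0|e^{\kappa_pt}$.
\end{lem}

\begin{proof}
By It\^o's formula, $(u_t,s_t)$ satisfies Equation \eqref{eq:local} with an added term $\e\,d\xi$, where $\xi$ has bounded coefficients. Variation of constants gives the stated formulas with remainders
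\[
\e\int_0^te^{-I_{t'}}\,d\xi^u_{t'},\qquad \e\,G_t\int_0^tG_{t'}^{-1}\,d\xi^s_{t'}.
\]
The kernels $e^{-I_{t'}}$ and $G_tG_{t'}^{-1}$ are $C^1$ in $t'$. Together with their derivatives they are bounded by $Ce^{-ct'}$ and $Ce^{-c(t-t')}$, respectively. Integrating by parts on each unit interval and using \eqref{eq:noise} bounds both remainders by $C\e L$.

If $|u_0|\ge\e L^2$, then $|u_t|\asymp|u_0|e^{I_t}$ grows exponentially and is at most $r_0$, so its integral is bounded. The integral of $|s_t|$ is at most $C+C\e L^3$. Since $|h|\le C(|u|+|s|)$, we get $I_t=\kappa_pt+O(1)$.
\end{proof}

The estimate for $s_t$ holds with the same proof near each $q_i$, with some positive contraction rate. Next we bound the time spent close to a stable manifold.

\begin{lem}\label{lem:escape}
Let $q$ be a hyperbolic equilibrium of $f$ that is not a sink, and let $B$ be a sufficiently small neighborhood of $q$. For $R\ge1$, the probability that $X$ stays in $B$ and within distance $R\e$ of $W^s_{\rm loc}(q)$ throughout $[0,t]$ is at most $CR^2e^{-ct}$. In particular, $X$ leaves $B$ by time $CL$ with probability $1-O(\e)$.
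\end{lem}

\begin{proof}
The equilibrium persists for $f+\mu g$. In linear coordinates $(x_u,x_s)$ adapted to $Df(q)$, its local stable manifold is a graph $x_u=\Theta_\mu(x_s)$ depending smoothly on $\mu$. Put $y=(x_u-\Theta_\mu(x_s))/\e$. Invariance of the graph gives $(f+\mu g)\cdot\nabla y=A_u(x)y$, with $A_u(x)$ close to the unstable block of $Df(q)$. Hence $y\cdot A_uy\ge c|y|^2$ in an adapted inner product. The It\^o correction to the drift of $y$ is $O(\e)$, and the diffusion matrix $\Sigma$ of $y$ is bounded and uniformly positive. Therefore $\LL|y|^2\ge c(1+|y|^2)$.

For $U=(K+|y|^2)^{-1}$ with $K$ a large constant, it follows that
\[
\frac{\LL U}{U}=-\frac{\LL|y|^2}{K+|y|^2}+\frac{4\,y\cdot\Sigma y}{(K+|y|^2)^2}
\le-\frac c2\,\frac{1+|y|^2}{K+|y|^2}\le-\frac c{2K}.
\]
So $e^{ct/2K}U(X_t)$ is a supermartingale until the exit from $B$. In the region of the lemma $|y|\le CR$, so $U\ge cR^{-2}$ there, while $U\le1$ everywhere in $B$. This proves the bound. For the last statement take $R=C/\e$.
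\end{proof}

We take $r_0$ small enough that this lemma applies to each $3B_p$.

\subsection{Dynamics across neighborhoods}

\begin{lem}\label{lem:linear}
Let $x_t$ be a forward orbit of $f$ in a fixed compact set, and let $\Lambda$ be a Lipschitz constant for $f$ near that set. Let $X_0=x_0+\e Y_0$ with $Y_0$ bounded, and let
\[
dY_t=\bigl(Df(x_t)Y_t+mg(x_t)\bigr)dt+\sigma(x_t)\,dW_t.
\]
Then w.o.p., for $0\le t\le L/(10\Lambda)$,
\[
|X_t-x_t|\le C\e L(1+t)e^{\Lambda t}\le\e^{7/8},\qquad|X_t-x_t-\e Y_t|\le\e^{3/2}.
\]
\end{lem}

\begin{proof}
Stop the process when $|X_t-x_t|=\e^{7/8}$. The first bound follows from \eqref{eq:noise} and Gronwall's inequality. Since $e^{\Lambda t}\le\e^{-1/10}$, it shows that the stopping does not occur. By Taylor's formula, $X-x-\e Y$ solves the variational equation along $x_t$, forced by $\e^{7/4}$ times the differential of an It\^o process with bounded coefficients. The same argument bounds it by $C\e^{7/4-1/10}L^2\le\e^{3/2}$.
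\end{proof}

Let $\Lambda$ now be a Lipschitz constant near $\mathcal N$. Fix $\eta\in(0,1/2)$ so small that, for every saddle $p$,
\begin{equation}\label{eq:eta}
\rho_*(1-\eta-\kappa_p\eta)>1,\qquad\eta(1+1/\kappa_p)<1/(10\Lambda).
\end{equation}
Put $r=\e^\eta$. For a connection $b$ leaving $p$, define a small section and its center by
\[
D_b=\{u=\iota_br,\ |s|\le\e L^2\}\subset B_p,\qquad x_b=(\iota_br,0)=\gamma_b(t_b).
\]
By Equation \eqref{eq:local}, $t_b=\kappa_p^{-1}\log r+O(r)$. We use three closed sets:
\begin{itemize}
\item $D$, the union of the sections $D_b$;
\item $\Din$, the union of the strips $\{|u|\le\e L^2,\ |s|\le r_0/2\}\subset B_p$;
\item $D'$, the complement of the interiors of the boxes $2B_p$.
\end{itemize}
For a closed set $F$ let $\tau_F=\inf\{t\ge0:X_t\in F\}$. Let $\theta$ be the time of the first visit to $D$ after the first visit to $D'$.

\begin{lem}\label{lem:return}
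There are $C_0,\delta_0>0$ such that, for $F\in\{\Din,D,D'\}$ and $0\le\delta\le\delta_0$,
\[
\sup_x\E_xe^{\delta\tau_F}\le2\e^{-C_0\delta}.
\]
\end{lem}

\begin{proof}
It suffices to show that $\sup_x\PP_x(\tau_F>C_0L)\le\e^c$. The Markov property then bounds the expectation by $\sum_{j\ge0}\e^{-C_0\delta(j+1)}\e^{cj}$, and we take $\delta_0=c/(2C_0)$.

\emph{Starting near a saddle.} Let $U_0$ be a union of small open neighborhoods of the saddles, and start in $U_0$. Call a stretch of trajectory a \emph{passage} if it starts in some $B_p$ with $|s|\le r_0/2$ and ends on leaving $B_p$. With probability $1-O(\e)$, a passage lasts at most $CL$ and ends on $|u|=r_0$, by Lemmas \ref{lem:box} and \ref{lem:escape}. Suppose it ends with $|s|\le d$, where $d$ is small. By Lemma \ref{lem:linear}, the trajectory then follows a connection for a fixed time and starts a new passage with $|u|\le C(d+\e L)$.

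Let $S_j$ be the duration of the $j$th passage multiplied by the rate $\nu_p$ of its saddle. By Lemma \ref{lem:box}, this passage ends with $|s|\le r_0e^{-S_j}+C\e L$. The bound on the growth of $u$ in the next passage gives
\[
S_{j+1}\ge\rho_*\bigl(\min(S_j,L-\log L)-C\bigr).
\]
Fix $\rho'\in(1,\rho_*)$. If $U_0$ is small enough then $S_1$ is large, and by induction $S_{j+1}\ge\rho'\min(S_j,L)$. Thus there are $O(\log L)$ passages before the first one with $S_j\ge L$, and their total duration is $O(L)$.

That passage ends with $|s|\le C\e L$, so the next one starts in $\Din$. There $|u|$ needs a time at least $(1-\eta)L/\kappa_p^+-O(\log L)\ge L/\nu_p$ to reach $r$. By then $|s|\le C\e L$, so the trajectory hits $D$. It hits $D'$ within a further time $CL$ by Lemma \ref{lem:escape}. A union bound over the passages shows that all three sets are visited by time $CL$ with probability $1-O(\e\log L)$.

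\emph{Starting anywhere.} Call a set \emph{good} if, uniformly over starting points in it, $X$ reaches $U_0$ in time $O(L)$ with probability $1-O(\e^c)$ for some $c>0$. By Lemma \ref{lem:linear}, a point whose orbit enters a good open set has a good neighborhood. This applies to every orbit converging to $\mathcal N$, because its limit set contains a saddle.

We show by induction that each $q_i$ has a good neighborhood. Take a small box $\{|u|,|s|\le r_1\}$ around $q_i$, with local unstable manifold $\{s=0\}$. By (H3) and the induction hypothesis, each point of the compact set $\{|u|=r_1,\ s=0\}$ has a good neighborhood. Hence $\{|u|=r_1,\ |s|\le d\}$ is good for some $d\in(0,r_1)$. A trajectory starting in the box with $|s|<d/2$ exits through this set in time $O(L)$ with probability $1-O(\e)$, by Lemma \ref{lem:escape} and the estimate for $s_t$. This completes the induction.

By (H3) every point now has a good neighborhood, so every compact set is good. On $\R^n$, the bounded function $1/|x|$ satisfies $\LL(1/|x|)\ge c$ outside a large ball. So the mean time to reach that ball is bounded uniformly in the starting point. By the Markov property this time exceeds $L$ with probability $O(\e^c)$. Thus the whole space is good.
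\end{proof}

\begin{lem}\label{lem:transition}
Let $a$ end at $q$. Start $X$ at time $t$ from $\gamma_a(t)+\e y$, in one of two cases:
\begin{enumerate}
\item[(a)] $t=t_a$ and $y=0$, in which case put $Z=Z_a$;
\item[(b)] $(t,y)$ lies in a bounded set, in which case put $Z=\zeta_a(t)\cdot y+Z_a(t)$.
\end{enumerate}
Let $\tau$ be the first time after $\eta L$ at which $X\in D$, and let $b$ be the branch leaving $q$ with $\iota_b=\sgn Z$. With probability $1-O(\e^c)$,
\[
X_\tau\in D_b,\qquad\tau=t_b+\frac1{\kappa_q}\log\frac1{|\e Z|}+O(\e^c),
\]
and in case \textup{(a)} the elapsed time $\tau-t_a$ equals $\theta$.
\end{lem}

\begin{proof}
Write $\kappa=\kappa_q$ and $t_1=\eta L$. By \eqref{eq:eta}, Lemma \ref{lem:linear} applies along $\gamma_a$ on $[t,t_1]$. The adjoint equation gives
\[
d(\zeta_a\cdot Y)=\zeta_a\cdot\bigl(mg(\gamma_a)\,dt'+\sigma(\gamma_a)\,dW\bigr).
\]
Since $\zeta_a$ decays exponentially in both directions, w.o.p.\ $\zeta_a(t_1)\cdot Y_{t_1}=Z+O(\e^c)$ and $|Z|\le L$. Now $u(\gamma_a(t_1))=0$, so Lemma \ref{lem:linear} and Equation \eqref{eq:zeta} give
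\[
u_{t_1}=\e\nabla u(\gamma_a(t_1))\cdot Y_{t_1}+O(\e^{3/2})=\e e^{\kappa t_1}\bigl(Z+O(\e^c)\bigr),\qquad|s_{t_1}|\le\e^c.
\]
In particular $|u_{t_1}|<r$, by \eqref{eq:eta}.

Apply Lemma \ref{lem:box} from time $t_1$. Until $|u|$ reaches $r$ we have $|h|\le C(|u|+|s|)=O(\e^c)$. Also $Le^{-\kappa t_1}=O(\e^c)$. Hence, for some $c_1>0$,
\[
u_{t'}=\e e^{\kappa t'}\bigl(Z+O(\e^{c_1})\bigr)
\]
for $t_1\le t'\le L^2$, until $|u|$ reaches $r$. The density of $Z$ is bounded, so $|Z|\ge\e^{c_1/2}$ with probability $1-O(\e^{c_1/2})$. On this event $u$ reaches $r\sgn Z$ at the time
\[
\tau'=\kappa^{-1}\log(r/|\e Z|)+O(\e^{c_1/2}).
\]
Since $|Z|\le L$, \eqref{eq:eta} gives $\nu_q(\tau'-t_1)\ge L$, and so $|s_{\tau'}|\le C\e L$. Therefore $X_{\tau'}\in D_b$ and $\tau=\tau'$.

In case (a), $X$ stays within $\e^{7/8}\ll r$ of $\gamma_a$ up to time $t_1$. It therefore first visits $D'$ at a time in a fixed bounded interval $[t_-,t_+]$. For times at least $t_-$ the orbit $\gamma_a$ is at distance at least $cr$ from $D$, since it is either away from the saddles or on $\{u=0\}$. So $X$ does not visit $D$ during $[t_-,t_1]$, and $\theta=\tau-t_a$.
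\end{proof}

\section{Effects of a small displacement}\label{sec:displacement}

We now estimate how a solution of $\LL\Phi=\lambda\Phi$ changes when its argument is displaced. The estimates are uniform in $\Im\lambda$. From here on $|\Re\lambda|<\delta$, where
\[
2\delta\le\min\bigl(1,\ \delta_0,\ \min_p(\nu_p-\kappa_p^+),\ \min_p\kappa_p/2\bigr).
\]

\subsection{Displacement in an arbitrary direction}

\begin{lem}\label{lem:regularity}
If $\LL\Phi=\lambda\Phi$ and $|\Phi|\le1$ in a fixed neighborhood of a compact set, then $|\nabla\Phi|\le C/\e$ and $|\nabla^2\Phi|\le C/\e^2$ on that set.
\end{lem}

\begin{proof}
Let $x_t$ be an orbit of $f$ starting in the compact set, and put $w(t,y)=e^{-\lambda t}\Phi(x_t+\e y)$. For a small fixed $t_0$, this function is bounded by $C$ on $[0,t_0]\times\{|y|\le1\}$, and there it solves
\[
\partial_tw+\Bigl(\frac{f(x_t+\e y)-f(x_t)}\e+mg(x_t+\e y)\Bigr)\cdot\nabla_yw+\tfrac12\tr\bigl(\sigma\sigma^T(x_t+\e y)\nabla_y^2w\bigr)=0.
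\]
This backward equation is uniformly parabolic. Its coefficients are real, do not involve $\lambda$, and are bounded in Lipschitz norm uniformly in $\e$. The interior Schauder estimate for such equations \cite{Kry} states that $|\nabla_yw(0,0)|+|\nabla_y^2w(0,0)|\le C\sup|w|$.
\end{proof}

\subsection{Displacement in a stable direction}

Close to the stable manifold, the derivative in the stable directions is smaller by a full factor of $\e$. This is a consequence of dissipativity.

\begin{lem}\label{lem:gradient}
If $\LL\Phi=\lambda\Phi$ and $|\Phi|\le1$ in the interior of $2B_p$, then
\[
|\partial_s\Phi|+|\lambda\Phi|\le C(1+|u|/\e)\qquad\text{for }|u|\le r_0,\ |s|\le r_0/2.
\]
In particular, $|\lambda\Phi|\le CL^2$ on $\Din\cap B_p$, and $|\Phi-\Phi(x_b)|\le CrL^2$ on each $D_b\subset B_p$.
\end{lem}

\begin{proof}
In the local coordinates,
\[
\LL=(\kappa_p+h)u\,\partial_u+(As)\cdot\partial_s+\e\beta\cdot\nabla+\tfrac12\e^2\tr(\Sigma\nabla^2),
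\]
where $\beta$ and $\Sigma$ are bounded together with their first derivatives. Differentiate $\LL\Phi=\lambda\Phi$ in $s$ and put $\Psi=\partial_s\Phi$. The $s$ derivative of $(\kappa_p+h)u$ is $O(|u|)$, so Lemma \ref{lem:regularity} gives
\[
\LL\Psi=\lambda\Psi-\partial_s(As)^T\Psi+O(1+|u|/\e)\qquad\text{on }B_p.
\]
Where $\Psi\ne0$, convexity of the norm yields
\begin{equation}\label{eq:sub}
\LL|\Psi|\ge\frac{\Re(\overline\Psi\cdot\LL\Psi)}{|\Psi|}\ge(\nu_p-\delta)|\Psi|-C_*(1+|u|/\e).
\end{equation}

Consider the barriers
\[
w_1=\sqrt{K+u^2/\e^2},\qquad w_2=\e^{-1}\exp\bigl((|s|^2-r_0^2)/\e\bigr).
\]
Direct calculation gives $\LL w_1\le\kappa_p^+w_1+C$, with $C$ independent of $K\ge1$, and
\[
\LL w_2/w_2\le-2\nu_p|s|^2/\e+C|s|+C\e\le C'\e.
\]
We have $\nu_p-\delta-\kappa_p^+\ge(\nu_p-\kappa_p^+)/2>0$. Taking $K$ large, and then $C_1$ large, the function $w=C_1(w_1+w_2)$ therefore satisfies
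\[
\LL w\le(\nu_p-\delta)w-C_*(1+|u|/\e).
\]
On $\partial B_p$ we have $w_1+w_2\ge c/\e$, so by Lemma \ref{lem:regularity} we may also assume $w\ge|\Psi|$ there. At a positive interior maximum of $|\Psi|-w$, inequality \eqref{eq:sub} would give
\[
0\ge\LL(|\Psi|-w)\ge(\nu_p-\delta)(|\Psi|-w)>0.
\]
Hence $|\Psi|\le w$ on $B_p$. For $|s|\le r_0/2$ we have $w_2\le1$, which proves the bound on $\partial_s\Phi$. By this bound and Lemma \ref{lem:regularity}, each term of $\LL\Phi$ is $O(1+|u|/\e)$. This bounds $\lambda\Phi$.
\end{proof}

\section{The spectrum as $\e\to0$}\label{sec:spectrum}

\subsection{Reduction to a finite matrix}

For $F$ equal to $\Din$, $D$, $D'$ or $D\cup D'$, and a bounded Borel function $\phi$ on $F$, let
\[
H_F\phi(x)=\E_x\bigl[e^{-\lambda\tau_F}\phi(X_{\tau_F})\bigr].
\]
By Lemma \ref{lem:return}, $\|H_F\|\le2\e^{-C_0\delta}$, and $H_F$ is holomorphic in $\lambda$ in operator norm. By the strong Markov property and interior regularity, $H_F\phi$ is a smooth solution of $\LL\Phi=\lambda\Phi$ off $F$. Conversely, if $Q$ is an eigenfunction, optional stopping of the martingale $e^{-\lambda t}Q(X_t)$ gives $Q=H_FQ$. On bounded Borel functions on $D$, define the return operator
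\[
K_\lambda\phi(x)=H_{D'}H_D\phi(x)=\E_x\bigl[e^{-\lambda\theta}\phi(X_\theta)\bigr].
\]

\begin{lem}\label{lem:fixed}
Restriction to $D$ is a bijection from the bounded solutions of $\LL Q=\lambda Q$ onto the fixed points of $K_\lambda$. If $\lambda$ is an eigenvalue, then $|\lambda|<\e^{-2C_0\delta}$.
\end{lem}

\begin{proof}
If $Q$ is a bounded solution, then $Q=H_DQ=H_{D'}Q$. So its restriction is a fixed point and determines $Q$.

Conversely, let $\phi=K_\lambda\phi$, and put $Q_2=H_D\phi$ and $Q_1=H_{D'}Q_2$. These functions agree on $D'$ by definition, and on $D$ because $\phi$ is a fixed point. By the strong Markov property $Q_i=H_{D\cup D'}Q_i$, so they agree everywhere. The common function solves the equation off $D$ and off $D'$. These sets are disjoint, so it solves the equation everywhere.

Finally, let $Q$ be an eigenfunction with $\|Q\|=1$. From $Q=H_{\Din}Q$ and Lemma \ref{lem:gradient} we obtain
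\[
|\lambda|\le2\e^{-C_0\delta}\sup_{\Din}|\lambda Q|\le CL^2\e^{-C_0\delta}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:matrix}
If $\delta$ is small enough, there is a matrix function $\widehat M$ with the properties in Theorem \ref{thm:spectrum}, Part 1, on the larger rectangle $\Omega'=\{|\Re\lambda|<\delta,\ |\Im\lambda|<\e^{-2C_0\delta}\}$. If $Q$ is an eigenfunction for $\lambda\in\Omega'$, the vector $\mathbf k_b=e^{-\lambda t_b}Q(x_b)$ is nonzero and satisfies $\widehat M(\lambda)\mathbf k=\mathbf k$.
\end{lem}

\begin{proof}
Each error below has the form $O(\e^{c-C\delta})$, with $c$ and $C$ independent of $\delta$. We choose $\delta$ so that all these exponents are positive.

\emph{Reduction.} Let $\Pi\phi$ be the function equal to $\phi(x_b)$ on each $D_b$. We identify the range of $\Pi$ with vectors indexed by connections. The function $H_{D'}H_D\phi$ solves the equation in the interior of every $2B_p$. By Lemma \ref{lem:gradient}, the operator $E_\lambda=(I-\Pi)K_\lambda$ therefore has norm at most $CrL^2\e^{-2C_0\delta}$. Hence $I-E_\lambda$ is invertible, and
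\begin{equation}\label{eq:factor}
I-K_\lambda=\bigl(I-\Pi K_\lambda(I-E_\lambda)^{-1}\bigr)(I-E_\lambda).
\end{equation}
Let $\widetilde M(\lambda)$ be the restriction of $\Pi K_\lambda(I-E_\lambda)^{-1}$ to the range of $\Pi$. By \eqref{eq:factor}, the map $\phi\mapsto(I-E_\lambda)\phi$ is a bijection from fixed points of $K_\lambda$ onto fixed vectors of $\widetilde M(\lambda)$. On fixed points this map equals $\Pi$. Put
\[
\widehat M_{ab}(\lambda)=e^{-\lambda t_a}\widetilde M_{ab}(\lambda)e^{\lambda t_b}.
\]
Then $\det(I-\widehat M)=\det(I-\widetilde M)$. Lemma \ref{lem:fixed} shows that its zeros are exactly the eigenvalues, and gives the statement about $\mathbf k$.

\emph{Approximation.} We have
\[
\widetilde M_{ab}(\lambda)=\E_{x_a}\bigl[e^{-\lambda\theta};X_\theta\in D_b\bigr]+O(\e^{c-C\delta}).
\]
On the event of Lemma \ref{lem:transition}(a), $X_\theta\in D_b$ exactly when $b$ follows $a$ and $\iota_bZ_a>0$. In that case
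\[
e^{-\lambda\theta}=e^{\lambda(t_a-t_b)}|\e Z_a|^{\lambda/\kappa_a}\bigl(1+O(|\lambda|\e^c)\bigr).
\]
The second moments of $|e^{-\lambda\theta}|$ and $|\e Z_a|^{\Re\lambda/\kappa_a}$ are $O(\e^{-C\delta})$, the first by Lemma \ref{lem:return}. By the Cauchy--Schwarz inequality, the complementary event contributes $O(\e^{c-C\delta})$ to either expectation. Since $|\lambda|$ and $|e^{\pm\lambda t_a}|$ are $O(\e^{-C\delta})$, we get $\widehat M=M+O(\e^{c-C\delta})$. The same estimate follows for the determinants, because $M=O(\e^{-C\delta})$.

\emph{Simplicity.} Let $\lambda_*$ be a simple zero. Then $I-\widetilde M(\lambda_*)$ has a one-dimensional kernel, so the eigenfunction $Q$ is unique up to a factor. Suppose $(\LL-\lambda_*)Q'=Q$ with $Q'$ bounded. Stopping the martingale $e^{-\lambda_*t}(Q'(X_t)-tQ(X_t))$ at $\theta$ gives
\[
Q'=K_{\lambda_*}Q'+(\partial_\lambda K_\lambda)|_{\lambda_*}Q\qquad\text{on }D.
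\]
Thus $\phi_\lambda=(Q+(\lambda-\lambda_*)Q')|_D$ satisfies $(I-K_\lambda)\phi_\lambda=O((\lambda-\lambda_*)^2)$. Put $v_\lambda=(I-E_\lambda)\phi_\lambda$. By \eqref{eq:factor}, both $(I-\Pi)v_\lambda$ and $(I-\widetilde M(\lambda))\Pi v_\lambda$ vanish to second order at $\lambda_*$, while $\Pi v_{\lambda_*}\ne0$. Multiplying by the adjugate matrix shows that $\det(I-\widetilde M)$ vanishes to second order, a contradiction.
\end{proof}

Each nonzero entry of $M$ is $\e^{\lambda/\kappa_a}$ times the integral of $x^{\lambda/\kappa_a}$ against a Gaussian density over $x>0$. Rotating the contour through the angle $(\pi/8)\sgn\Im\lambda$ gives $\|M(\lambda)\|\le C\e^{-C\delta}e^{-c|\Im\lambda|}$. So $\|\widehat M\|<1$ on $\Omega'\setminus\Omega$, and that set contains no eigenvalue.

\begin{rem}
With Lemmas \ref{lem:fixed} and \ref{lem:matrix}, this proves Part 1 of Theorem \ref{thm:spectrum}.
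\end{rem}

\subsection{The slowest eigenvalues}

Assume now that $\mathcal N$ is strongly connected. Write $M(\lambda)=P(\lambda L,\lambda)$, where
\[
P_{ab}(z,\lambda)=e^{-z/\kappa_a}\,\E\bigl[|Z_a|^{\lambda/\kappa_a};\ \iota_bZ_a>0\bigr]\qquad\text{if $b$ follows $a$},
\]
and the other entries are zero. The matrix $P$ does not depend on $\e$, and $P(0,0)$ is stochastic and irreducible. Let $\Delta(z,\lambda)=\det(I-P(z,\lambda))$.

The Perron root of $P(z,0)$ is simple at $z=0$. Its derivative there is $-\sum_a\pi_a/\kappa_a\ne0$, where $(\pi_a)$ is the stationary distribution of $P(0,0)$. By the implicit function theorem, near $(0,0)$ the function $\Delta$ equals $\ell z-\Xi(\lambda)$ times a nonvanishing holomorphic function, where
\begin{equation}\label{eq:Xi}
\Xi(\lambda)=-T_0\lambda+\tfrac12V\lambda^2+O(\lambda^3)
\end{equation}
has real Taylor coefficients. This defines $T_0$ and $V$. If the network is not commensurate, take $\ell=1$ in this definition.

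\begin{lem}\label{lem:axis}
\begin{enumerate}
\item[(a)] The zeros of $\Delta(\cdot,0)$ on the imaginary axis are simple. They are the points $2\pi ik/\ell$, $k\in\mathbb Z$, if $\mathcal N$ is commensurate, and only the point $0$ otherwise.
\item[(b)] $V>0$.
\item[(c)] For each $R$ there is $C_R$ such that, for small $\e$, every eigenvalue with $\Re\lambda\ge-RL^{-3}$ has $|\Im\lambda|\le C_R/L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\xi$ be real and $P(i\xi,0)v=v\ne0$. By irreducibility and the equality case of the triangle inequality, $|v_a|$ is constant, and $v_b=e^{i\xi/\kappa_a}v_a$ whenever $b$ follows $a$. Such a vector exists if and only if $\xi$ times the length of each closed walk lies in $2\pi\mathbb Z$. This identifies the zeros. In the commensurate case, the solution for $\xi=2\pi/\ell$ gives angles $\vartheta_a$ with
\begin{equation}\label{eq:angles}
\vartheta_b\equiv\vartheta_a+\frac{2\pi}{\ell\kappa_a}\pmod{2\pi}\qquad\text{whenever $b$ follows $a$}.
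\end{equation}
Conjugation by $\operatorname{diag}(e^{i\vartheta_a})$ carries $P(z+2\pi i/\ell,\lambda)$ to $P(z,\lambda)$. So $\Delta$ has period $2\pi i/\ell$ in $z$, and each of these zeros is simple because the zero at the origin is.

(b) Conditioned on the sign of $Z_a$, the variable $\log|Z_a|$ has a density and a finite positive variance. Consider its characteristic function. Its modulus is less than one away from zero, has a nondegenerate maximum at zero, and tends to zero at infinity. Hence, for real $\xi$,
\begin{equation}\label{eq:rows}
\sum_b|P_{ab}(0,i\xi)|\le1-c\min(\xi^2,1).
\end{equation}
For small $\xi$ the matrix $P(\Xi(i\xi)/\ell,i\xi)$ has eigenvalue $1$, so one of its absolute row sums is at least $1$. By \eqref{eq:rows} this forces $\Re\Xi(i\xi)\le-c\xi^2$, and so $V>0$.

(c) Let $\xi=\Im\lambda$. The derivative $\partial_\lambda P(0,\lambda)$ is bounded on $|\Re\lambda|<\delta$, and $|\Re\lambda|L\le RL^{-2}$. By \eqref{eq:rows}, the absolute row sums of $\widehat M(\lambda)$ are at most $1-c\min(\xi^2,1)+O(L^{-2})$. One of them is at least $1$, so $\xi=O(1/L)$.
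\end{proof}

Now put $z=\lambda L$. On compact sets of $z$,
\[
\det\bigl(I-\widehat M(z/L)\bigr)=\Delta(z,z/L)+O(\e^c)\longrightarrow\Delta(z,0)
\]
uniformly. By Lemma \ref{lem:axis}(c), every eigenvalue with $\Re\lambda\ge-RL^{-3}$ has $z$ within $RL^{-2}$ of a fixed segment of the imaginary axis. Apply Hurwitz's theorem in a thin neighborhood of any such segment. There is exactly one zero near each point listed in Lemma \ref{lem:axis}(a), it is simple, and there are no others. The zero near the origin is the eigenvalue $0$ of the constant functions. In the incommensurate case it is the only one.

In the commensurate case, let $\lambda_k$ be the simple eigenvalue with $\lambda_kL\to2\pi ik/\ell$. By uniqueness, $\lambda_{-k}=\bar\lambda_k$. Periodicity and the local factorization of $\Delta$ give
\begin{equation}\label{eq:quantization}
\ell L\lambda_k=2\pi ik+\Xi(\lambda_k)+O(\e^c).
\end{equation}
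That is, $T\lambda_k=2\pi ik+\frac12V\lambda_k^2+O(L^{-3})$. Hence $\lambda_k=2\pi ik/T+O(L^{-3})$, and substituting back gives Equation \eqref{eq:lambda}.

Given $k\ge0$, choose $R$ with $RL^{-3}>|\Re\lambda_{k+1}|$ for small $\e$. The eigenvalues with $\Re\lambda\ge-RL^{-3}$ are among boundedly many $\lambda_j$. Since $V>0$, their real parts decrease strictly with $|j|$. This gives the stated ordering.

\begin{rem}
Parts 2 and 3 of Theorem \ref{thm:spectrum} are now proved.
\end{rem}

\section{Asymptotic phase and phase resetting}\label{sec:phase}

In this section $\lambda=\lambda_1=i\omega+O(L^{-3})$, and $Q$ is its eigenfunction. Note that $|e^{-\lambda t}|\le C$ for $|t|\le2L^2$.

For small $\lambda$, the matrix $P(\Xi(\lambda)/\ell,\lambda)$ has the simple eigenvalue $1$. The eigenvector can be chosen holomorphic, with entries $1+\lambda\upsilon_a+O(\lambda^2)$, where the $\upsilon_a$ are real and independent of $\e$. By Lemma \ref{lem:matrix} and Equations \eqref{eq:angles} and \eqref{eq:quantization}, the vector $(e^{-i\vartheta_a}\mathbf k_a)$ is fixed by this matrix up to a relative error $O(\e^c)$. We can therefore normalize $Q$ so that the first formula below holds, and we define $d_q$ by the second:
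\begin{equation}\label{eq:k}
\mathbf k_b=e^{i\vartheta_b}\bigl(1+\lambda\upsilon_b+O(L^{-2})\bigr),\qquad d_q=\tfrac12(\upsilon_{b_+}-\upsilon_{b_-}).
\end{equation}
Here $b_\pm$ are the branches leaving $q$, with $\iota_{b_\pm}=\pm1$. They have the same angle $\vartheta$, by \eqref{eq:angles}.

Lemma \ref{lem:return}, applied with exponent $|\Re\lambda|$, gives $\|Q\|\le3\sup_D|Q|$. Lemma \ref{lem:gradient} gives $\sup_D|Q|\le C+CrL^2\|Q\|$. Hence
\begin{equation}\label{eq:QonD}
\|Q\|\le C,\qquad Q=e^{\lambda t_b}\mathbf k_b+O(\e^c)\quad\text{on }D_b.
\end{equation}
Below we stop the martingale $e^{-\lambda t}Q(X_t)$ at times truncated at $L^2$. By \eqref{eq:QonD}, an exceptional event then contributes at most a constant times its probability.

\subsection{Infinitesimal phase response}

Take $a$, $t$, $y$ and $Z$ as in Theorem \ref{thm:phase}, Part 1. Lemma \ref{lem:transition}(b) and \eqref{eq:QonD} give
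\begin{equation}\label{eq:Q}
Q(\gamma_a(t)+\e y)=e^{\lambda t}\sum_\pm\mathbf k_{b_\pm}\E\bigl[|\e Z|^{\lambda/\kappa_q};\ \pm Z>0\bigr]+O(\e^c).
\end{equation}
The left side has bounded second derivatives in $y$, by Lemma \ref{lem:regularity}. So does the main term on the right, because derivatives in $y$ fall on the Gaussian density of $Z$. A function that is $O(\e^c)$ on a unit ball and has bounded second derivatives has gradient $O(\e^{c/2})$ at the center. So Equation \eqref{eq:Q} may be differentiated once in $y$, with error $O(\e^{c/2})$.

Insert \eqref{eq:k} and expand in $\lambda$. For a number $Q_q$ that depends only on $q$ and $\e$, with $|Q_q|\to1$, we obtain
\[
Q(\gamma_a(t)+\e y)=Q_q\Bigl[1+i\omega\Bigl(t+\frac1{\kappa_q}\E\log|Z|+d_q\E\sgn Z\Bigr)+O(L^{-2})\Bigr],
\]
where the error bound also holds for the gradient in $y$. Taking arguments proves \eqref{eq:psi}. Equation \eqref{eq:prc} follows from $\nabla\psi=\Im(\nabla Q/Q)$, from $\nabla_y\bar Z=\zeta_a(t)$, and from the Gaussian identities
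\[
\frac{\partial}{\partial\bar Z}\E\log|Z|=\operatorname{p.v.}\E\frac1Z=\frac{\sqrt2}\varsigma\Daw\Bigl(\frac{\bar Z}{\sqrt2\,\varsigma}\Bigr),\qquad
\frac{\partial}{\partial\bar Z}\E\sgn Z=\frac{\sqrt2}{\sqrt\pi\,\varsigma}e^{-\bar Z^2/2\varsigma^2}.
\]

\subsection{Finite perturbations}

We first show that the phase is asymptotically constant on a thin strip around each local stable manifold.

\begin{lem}\label{lem:strip}
Let $a$ end at $p$. If $x_\e=(u,s)\in B_p$ has $|u|\le\e^{1+o(1)}$ and $|s|\le r_0/2$, then $Q(x_\e)\to e^{i\vartheta_a}$. In particular, $Q(p)\to e^{i\vartheta_a}$.
\end{lem}

\begin{proof}
The following statements hold with probability tending to one. By Lemma \ref{lem:escape} with $R=CL^2$, the first time at which $|u|\ge\e L^2$ is $O(\log L)$. At that time $|u|=\e^{1+o(1)}$. By Lemma \ref{lem:box}, $|u|$ then reaches $r$ at a time $(1-\eta+o(1))L/\kappa_p$. By \eqref{eq:eta} it does so in a section $D_b$, and this time equals $t_b+(1+o(1))L/\kappa_p$. By \eqref{eq:QonD} and \eqref{eq:angles}, the stopped martingale then equals
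\[
e^{-2\pi i/(\ell\kappa_p)}e^{i\vartheta_b}+o(1)=e^{i\vartheta_a}+o(1)
\]
for either branch $b$. Taking expectations proves the lemma.
\end{proof}

Now take the setting of Theorem \ref{thm:phase}, Part 2. Consider a passage that starts with $|u|=\e^{\chi+o(1)}$ and $|s|=\e^{\chi'+o(1)}$, where $0<\chi<1$. By Lemma \ref{lem:box}, w.o.p.\ it lasts $(\chi+o(1))L/\kappa$, and $G_t\asymp e^{-\rho\kappa t}$ throughout. It therefore ends with
\[
|s|=\e^{\chi'+\rho\chi+o(1)}+O(\e L).
\]
The flow for a fixed time along a connection is a planar diffeomorphism taking the curve $\{s=0\}$ into the curve $\{u=0\}$. By Lemma \ref{lem:linear}, the next passage starts with $|s|\asymp1$, and with $|u|$ comparable to the last value of $|s|$ up to an error $O(\e L)$.

Put $\chi_0=\chi$ and $\chi_j=\rho^{j-1}(\chi'+\rho\chi)$ for $j\ge1$, and let $J$ be the first index with $\chi_J\ge1$. By induction, passage number $j<J$ starts with $|u|=\e^{\chi_j+o(1)}$. Passage number $J$ starts with $|u|\le\e^{1+o(1)}$, at time $(\chi_0+\dots+\chi_{J-1}+o(1))L/\kappa$. At that moment, Lemma \ref{lem:strip} and \eqref{eq:angles} give $Q(X)=e^{2\pi iJ/N}Q(p)+o(1)$. Since $\lambda L/\kappa\to2\pi i/N$, optional stopping yields
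\[
\frac{Q(x_\e)}{Q(p)}\longrightarrow\exp\Bigl(\frac{2\pi i}N\sum_{j<J}(1-\chi_j)\Bigr),
\]
which is Equation \eqref{eq:finite}.

\begin{rem}
Both parts of Theorem \ref{thm:phase} are now proved.
\end{rem}

\section{The smooth system}\label{sec:smooth}

The constants are simplest for a cycle in which $|Z_a|$ has the same law for the two connections entering each saddle $p_j$. Write $|Z_j|$ for a variable with this law, and $\kappa_j=\kappa_{p_j}$. The matrix $P$ preserves the vectors that are constant on each pair of connections. Restricting to these vectors gives $\Xi(\lambda)=\sum_j\log\E|Z_j|^{\lambda/\kappa_j}$. Therefore
\begin{equation}\label{eq:TV}
T=\sum_j\frac{L-\E\log|Z_j|}{\kappa_j},\qquad V=\sum_j\frac{\Var\log|Z_j|}{\kappa_j^2},\qquad d_q=0.
\end{equation}
When $m=0$, the variable $Z_j$ is centered, with some variance $\varsigma_j^2$, and
\[
\E|Z_j|^w=\frac{(\sqrt2\,\varsigma_j)^w}{\sqrt\pi}\,\Gamma\Bigl(\frac{1+w}2\Bigr),\qquad
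\E\log|Z_j|=\log\varsigma_j-\frac{\gamma_E+\log2}2,\qquad\Var\log|Z_j|=\frac{\pi^2}8,
\]
where $\gamma_E$ is Euler's constant. To leading order, $\Re\lambda_1$ and $\Im\lambda_1$ then depend only on $\e$ and the unstable eigenvalues.

We now check the hypotheses for Equation \eqref{eq:sine}. Its saddles $(\pm\pi/2,\pm\pi/2)$ have eigenvalues $\kappa=1-2\alpha$ and $-\rho\kappa=-1-2\alpha$, which gives (H1). On the torus both branches of each saddle end at the next one. This gives (H2), and the network is a cycle with $N=4$. Along the noiseless flow, $H=\cos y_1\cos y_2$ satisfies
\[
\dot H=-2\alpha(\sin^2y_1+\sin^2y_2)H.
\]
So every orbit converges to $\mathcal N=\{H=0\}$, except for four foci with eigenvalues $2\alpha\pm i$. This gives (H3).

With unit eigenvectors $v_p$, all eight connections have the same variance $\varsigma^2$ by symmetry. On the connection leaving $(\pi/2,\pi/2)$ downward, put $x=(1-\sin y_2)/(1+\sin y_2)$. Then $\dot x=2\kappa x(1+\rho x)/(1+x)$, and integrating this equation and the adjoint equation gives
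\[
e^{\kappa t}=2x^{1/2}(1+\rho x)^{(1-\rho)/(2\rho)},\qquad
|\zeta|=\tfrac12\rho^{(\rho+1)/2}x^{\rho/2}(1+\rho x)^{-(\rho+1/\rho)/2}.
\]
In terms of the Beta function,
\[
\varsigma^2=\int_{-\infty}^\infty|\zeta|^2dt=\frac{\rho(1+\rho)}{8\kappa(1+\rho^2)}\,\mathrm B(\rho,1/\rho).
\]
By Theorem \ref{thm:spectrum}, the eigenvalues with $\Re\lambda>-\delta$ are the solutions in $\Omega$ of an equation
\begin{equation}\label{eq:gamma}
\Bigl[\frac{(\sqrt2\,\e\varsigma)^{\lambda/\kappa}}{\sqrt\pi}\,\Gamma\Bigl(\frac12+\frac\lambda{2\kappa}\Bigr)\Bigr]^4=1+O(\e^c).
\end{equation}
Equation \eqref{eq:TV} becomes
\[
T=\frac4\kappa\Bigl(\log\frac1{\e\varsigma}+\frac{\gamma_E+\log2}2\Bigr),\qquad V=\frac{\pi^2}{2\kappa^2},
\]
and \eqref{eq:sine-answer} follows. Taking moduli in \eqref{eq:gamma} and using $|\Gamma(\frac12+i\xi)|^2=\pi/\cosh\pi\xi$ shows that those solutions with bounded imaginary part satisfy
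\[
\Re\lambda=-\frac\kappa{2L}\log\cosh\frac{\pi\Im\lambda}{2\kappa}+O(L^{-2}).
\]
The familiar parabola of eigenvalues is the tip of this curve.

Thomas and Lindner \cite{TL} pose Equation \eqref{eq:sine} on the square $[-\pi/2,\pi/2]^2$ with reflecting boundaries. The eigenfunctions of that problem are the eigenfunctions on the torus that are even under the reflections $y_i\mapsto\pi-y_i$. These reflections commute with $\LL$ and fix the saddles. Since $\lambda_1$ is simple and $Q(p)\ne0$ by Lemma \ref{lem:strip}, $Q$ is even. So the reflecting problem is also robustly oscillatory, with the same $\lambda_1$ and the same phase.

For $\alpha=0.1$ and $\e=0.15$, the two explicit terms of \eqref{eq:lambda} give $\lambda_1\approx-0.033+0.377i$. The numerical value reported in \cite{PLT} is $-0.044+0.383i$. This is only a rough check, since $L\approx1.9$ is not large.

\section{Discussion}

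The mechanism behind Theorem \ref{thm:spectrum} is that the mean duration of a lap grows like $\log(1/\e)$ while its variance stays bounded. A heteroclinic oscillator therefore becomes arbitrarily coherent as the noise decreases, although the noiseless system has no period. The gain is slow. Its quality factor grows like $\log^2(1/\e)$, against $\e^{-2}$ for a limit cycle \cite{Gas}.

\subsection{Sensitivity and control}

Take a cycle with $d_q=0$. Since $\Daw(x)\sim1/(2x)$ for large $x$, the main term of Equation \eqref{eq:prc} gives
\[
\nabla\psi\approx\frac{\omega\,\zeta_a(t)}{\kappa_q\,\e\bar Z}\qquad\text{when }|\bar Z|\gg\varsigma.
\]
Here $\e\bar Z$ is the mean offset from the stable manifold. This has the form of the iris response $u^\varphi/(u\log(1/u))$ of \cite{SCT} at small offset $u$, with $\zeta_a$ in place of $u^\varphi$ and $\omega$ proportional to $1/\log(1/u)$.

Noise removes the pole. At a given point of the connection, the leading response is largest at $|\bar Z|\approx1.31\,\varsigma$, and it vanishes at $\bar Z=0$, where the deterministic formula is infinite. A static input $\mu$ of the same size as the noise shifts $\bar Z$ by a quantity of order one. It can thus switch on, switch off or reverse a response of order $1/(\e L)$.

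\subsection{The critical phase}

Consider the planar setting of Theorem \ref{thm:phase}, Part 2. After a fraction $\varphi$ of a saddle passage, a typical trajectory has exponents $\chi=1-\varphi$ and $\chi'=\min(\rho\varphi,1)$. For these exponents the sum in \eqref{eq:finite} vanishes, and the phase is $2\pi\varphi/N$. Now apply a kick of order one to the stable coordinate $s$, keeping $u$ fixed. This sets $\chi'=0$, so the limiting phase advance is
\[
\Delta\psi(\varphi)=\frac{2\pi}N\sum_{j\ge1}\bigl(1-\rho^j(1-\varphi)\bigr)_+.
\]
This resetting curve is zero for $\varphi\le1-1/\rho$ and increases beyond that point. The threshold is the critical phase $\varphi_*$ of \cite{SCT}, obtained here for a smooth system that need not have a limit cycle. The curve has further corners at $1-\rho^{-j}$. At each corner the kick begins to shorten one more saddle passage.

\subsection{Limits of the analysis}

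Three cases are not covered. First, we assume that every saddle is dissipative. A cycle can attract when only the product of its saddle values exceeds one. It then carries memory from one passage to the next \cite{Bak,BCP}, and the proof of Lemma \ref{lem:gradient} fails. Second, we assume nondegenerate noise, whereas neuron models often have noise in only some variables. Third, we keep $\mu/\e$ fixed, so the comparison with the deterministic iPRC above is a matching of formulas. Estimates uniform as $\mu/\e\to\infty$ would join the two theories in a single statement.

\end{document}
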